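\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cf}{\mathcal{F}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cv}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sharp birational bounds for degenerations of log Calabi-Yau pairs}
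\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a log Calabi-Yau or log Fano fibration over a curve, with arbitrary real coefficients, whose generic fiber has dimension $d$ and carries a big base point free divisor $L$. We prove that every vertical divisor of log discrepancy $a<1$ is birational to a variety of degree at most $\gamma L^d/(1-a)^d$, and has degree of irrationality at most $\gamma L^d/(1-a)$, where $\gamma$ depends only on $d$. Local stability is not required. The range of $a$ is optimal, and the underlying volume estimate is sharp up to the value of $\gamma$. There is a similar result for relative log minimal models.
\end{abstract}

\maketitle

The ground field is $\C$.

\section{Introduction}

A bounded class of varieties can have unboundedly many degenerations, but one may hope that their components are bounded up to birational equivalence. Jiao \cite[Theorem 1.1]{Jia23} proved this for locally stable degenerations of $\epsilon$-lc log Fano pairs and of polarised log Calabi-Yau pairs, with coefficients in a fixed finite set. Without local stability, he showed that the log canonical places over the special fiber have birationally bounded covers of bounded degree \cite[Theorem 1.2]{Jia23}.

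For Fano fibrations, divisors of positive log discrepancy were studied by Birkar and Loginov \cite{BL21} in dimension three, and by Birkar and Qu \cite{BQ24} in general. By \cite[Theorem 1.3]{BQ24}, if $X$ is a klt Fano fibration over a curve with $\epsilon$-lc general fiber, $P$ is the reduction of an irreducible fiber and $(X,\delta P)$ is lc, then $P$ is birationally fibered in rational varieties over a variety which is bounded in terms of $\dim X,\epsilon,\delta$. Both \cite{Jia23} and \cite{BQ24} put the general fiber, together with the support of a boundary, in a bounded family and make that family toroidal. This requires a bound on the support, which comes either from the coefficients or from the theory of complements, and it does not show how the answer depends on the data.

We remove these restrictions and determine the dependence. Let $\pi:X\to C$ be a fibration of relative dimension $d$ over a smooth curve, and let $(X,\Delta)$ be a log canonical pair, where $\Delta$ is an effective $\R$-divisor. Let $F$ be the generic fiber of $\pi$, or more generally a normal projective variety over $\C(C)$ obtained from it by a birational contraction. Let $L$ be a big and base point free Cartier divisor on $F$. A prime divisor over $X$ is \emph{vertical} if it maps to a closed point of $C$.

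\begin{thm}\label{main}
For every natural number $d$ there is a constant $\gamma$ with the following property. In the setting above, suppose that $-(K_X+\Delta)$ is nef over $C$. Let $P$ be a vertical prime divisor over $X$ with log discrepancy $a=a(P,X,\Delta)<1$.

Then there are a smooth projective variety $P'$ birational to $P$ and a generically finite morphism $\phi:P'\to(\PP^1)^d$ such that, with $H=\phi^*\Co(1,\dots,1)$,
\begin{equation}\label{bounds}
\deg\phi\leq \gamma\,\frac{L^d}{1-a},\qquad\quad \vol(K_{P'}+3H)\leq\gamma\,\frac{L^d}{(1-a)^d}.
\end{equation}
Moreover, $P$ is birational to a hypersurface in $\PP^{d+1}$ of degree at most $\gamma L^d/(1-a)^d$.
\end{thm}

Nothing is assumed about the coefficients of $\Delta$ or the multiplicity of $P$ in the fiber, and the general fiber need not be klt or of Fano type. In Section \ref{sharp} we show that for $d\geq2$ birational boundedness fails at $a=1$, that the power of $1-a$ in the first estimate is optimal, and that the second estimate is optimal in $L^d$ and $1-a$ simultaneously. We make no attempt to optimise $\gamma$, and we do not claim that the bound on the degree of the hypersurface is optimal.

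The next statement contains Theorems 1.1 and 1.2 of \cite{Jia23}, and shows that no cover is needed in the latter.

\begin{cor}\label{bounded}
Fix a natural number $d$ and positive rational numbers $c,v,\epsilon,\delta$. Consider fibrations $\pi:(X,\Delta)\to C$ as above for which one of the following holds:
\begin{enumerate}
\item $-(K_X+\Delta)$ is nef and big over $C$, and the general fiber of $(X,\Delta)$ is $\epsilon$-lc;
\item $K_X+\Delta\sim_{\Q,C}0$, and some divisor on $X$ makes the general fiber a $(d,c,v)$-polarised Calabi-Yau pair in the sense of \cite[Definition 4.1]{Jia23}.
\end{enumerate}
Then the prime divisors $P$ over $X$ which lie over a closed point $0\in C$ and satisfy
$$a\big(P,X,\Delta+\mathrm{lct}(X,\Delta;\pi^*0)\,\pi^*0\big)\leq1-\delta$$
form a birationally bounded set.
\end{cor}

Theorem \ref{main} follows from a more general result. Its case $N=0$ covers relative log minimal models of any Kodaira dimension.

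\begin{thm}\label{general}
The conclusion of Theorem \ref{main} remains true if the nefness of $-(K_X+\Delta)$ is replaced by the existence of an $\R$-Cartier divisor $N$ on $X$ such that
\begin{itemize}
\item $N$ and $K_X+\Delta+N$ are nef over $C$, and
\item $L-K_F$ and $L-\Delta_F-N_F$ are pseudo-effective.
\end{itemize}
\end{thm}

Boundaries with arbitrarily small coefficients also occur in Birkar's bound for multiplicities of fibers \cite[Theorem 1.10]{Bir23b} and in Jiao's boundedness of minimal modifications of $\PP^n$ \cite{Jia26}. Those results concern $\epsilon$-lc pairs, and we do not use them.

The proof constructs rational functions $x_1,\dots,x_d$ of controlled degree such that $P$ is a log canonical place of $d\log t\wedge d\log x_1\wedge\dots\wedge d\log x_d$, where $t$ is a local parameter on $C$. Section \ref{places} treats the case $a=0$. If such functions did not exist, the limit on $P$ of a large adjoint linear system would define a fibration whose fibers have very small degree. We exclude this using the semipositivity of stable families. In Section \ref{less} we approximate a divisor with $a<1$ by a log canonical place on a minimal model. This gives all but one of the functions, and the last one is found on a surface. Section \ref{proof} deals with the multiplicity of $P$ by Minkowski's second theorem.

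\section{Preliminary}

\subsection{Notation and setting}
Our terminology is that of \cite{KM98} and \cite{Laz04}. A fibration is a projective surjective morphism of normal quasi-projective varieties with connected fibers of positive dimension. A divisorial valuation is a positive rational multiple of some $\ord_E$, and $A_{X,\Delta}$ denotes the log discrepancy, extended homogeneously to these valuations. The restriction of a divisorial valuation to a subfield containing $\C$ is divisorial or trivial, and its extensions to a finite field extension are divisorial. We write $x\lesssim y$ if $x\leq cy$ for a constant $c$ depending only on $d$.

Fix a closed point $0\in C$ and a local parameter $t$ at $0$, and put $K=\C(C)$. We shrink $C$ around $0$ freely, and write $\bar C$ for its smooth compactification. Let $F$ be a normal, geometrically integral, projective $K$-variety of dimension $d\geq 1$, with function field $\Cf$, and let $L$ be a big base point free Cartier divisor on $F$. Pullbacks of $L$ are again denoted by $L$. A \emph{model} is a normal variety, projective over $C$, with function field $\Cf$.

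A \emph{$\Q$-function} is an element of $\Cf^*\otimes\Q$, written multiplicatively. We write $(h)_0$ and $(h)_\infty$ for its divisors of zeros and poles. For a rational function $f$ on any variety, $[f]$ denotes its polar divisor on a birational model where $f$ is a morphism to $\PP^1$. Thus $[f]$ is nef and $[f]^2=0$. We put $[f^{1/n}]=\frac1n[f]$. Intersection numbers are computed on a common birational model.

\begin{defn}
The \emph{size} of a Weil $\R$-divisor $D$ on $F$ is
$$\|D\|=\inf\{m\geq0\mid mL-D\text{ is $\R$-linearly equivalent to an effective divisor}\}.$$
We say that $L-D$ is pseudo-effective if $\|D\|\leq1$. The size of a $\Q$-Cartier divisor on a projective variety birational to $F$ is the size of its trace on $F$. The size $\|h\|$ of a $\Q$-function is the size of its polar divisor on $F$.
\end{defn}

Size is monotone, subadditive and positively homogeneous. It is unchanged by linear equivalence and by algebraic extensions of $K$. In particular $\|h^{-1}\|=\|h\|$ and $\|hh'\|\leq\|h\|+\|h'\|$. If $N$ is nef on a resolution of $F$, then $\|N\|L-N$ is pseudo-effective there, by the negativity lemma. Hence nef divisors satisfy
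\begin{equation}\label{bezout}
N_1\cdots N_d\leq\|N_1\|\cdots\|N_d\|\,L^d.
\end{equation}

\emph{From here through Theorem \ref{form} we assume that $\|K_F\|\leq1$.}

For a positive integer $M$ let $W_M=H^0(F',K_{F'}+ML)$, where $F'\to F$ is any resolution. Let $R_M\subset\Cf^*$ be the set of ratios of nonzero elements of $W_M$.

\begin{lemma}\label{adjoint}
\begin{enumerate}
\item $\dim_KW_M\geq\binom{M-1}{d}L^d$.
\item The movable part of $W_M$, and every element of $R_M$, has size at most $M+1$.
\item If $f\in\Cf^*$ and $\|f\|\leq M-d-2$, then $f\in R_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\in|L|$ be general on $F'$. Kawamata-Viehweg vanishing gives
$$h^0(K_{F'}+jL)-h^0(K_{F'}+(j-1)L)=h^0(K_S+(j-1)L)\qquad(j\geq2),$$
and (1) follows by induction on $d$. Part (2) holds because $\|K_F+ML\|\leq M+1$.

For (3), choose $F'$ on which $f$ is a morphism. The divisor $D=(M-d-1)L-[f]$ is big; let $\mathcal J$ be its asymptotic multiplier ideal. By Nadel vanishing, $h^0(\Co(K_{F'}+D+jL)\otimes\mathcal J)$ is a polynomial of degree $d$ in $j\geq1$. It is therefore nonzero for some $j\leq d+1$. So $K_{F'}+ML-[f]$ has a nonzero section $s$, and both $s$ and $fs$ lie in $W_M$.
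\end{proof}

\subsection{Valuations and forms}
Let $\Cv$ be the set of divisorial valuations of $\Cf$ which restrict to $\ord_0$ on $K$. Every $u\in\Cv$ equals $\ord_{P_u}/e(u)$, where $P_u$ is a component of multiplicity $e(u)$ of the fiber over $0$ of some model. Its residue field is $\kappa(u)=\C(P_u)$. For a $\Q$-function $h$ let $\bar h\in\kappa(u)^*\otimes\Q$ be the residue of $ht^{-u(h)}$. If $h\in\Cf^*$ and $u(h)\in\Z$, we regard $\bar h$ as an element of $\kappa(u)^*$. We call $x_1,\dots,x_i\in\Cf^*$ \emph{$u$-independent} if $\bar x_1,\dots,\bar x_i$ are algebraically independent over $\C$.

A \emph{$\Q$-form} $\Omega$ is a formal product of a $\Q$-function and a nonzero rational $(d+1)$-form of $\Cf$ over $\C$; in other words, it is a formal root of a rational pluricanonical form. Define
$$A_\Omega(r\ord_E)=r(1+\ord_E\Omega).$$
This is the log discrepancy of the sub-pair with boundary $-\dv\Omega$. On $\Cv$ it is, up to normalisation, the weight function of \cite{MN15}. It satisfies $A_{h\Omega}(u)=A_\Omega(u)+u(h)$, and by the Hurwitz formula it is unchanged when $u$ is extended to a finite extension of $\Cf$. Let $\|\Omega\|$ be the size of the polar divisor of $\Omega$ on $F$.

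\begin{defn}
A $\Q$-form $\Omega$ is \emph{admissible} if $A_\Omega\geq0$ on $\Cv$, and $A_\Omega>0$ on all divisorial valuations which are trivial on $K$.
\end{defn}

If $x=(x_1,\dots,x_i)$ is algebraically independent over $K$, put
$$\omega_x=d\log t\wedge d\log x_1\wedge\dots\wedge d\log x_i.$$
This is a form of top degree on the field $K(x)$. We define $A_{\omega_x}(u)$ using the restriction of $u$ to $K(x)$, and set it equal to $0$ if this restriction is trivial. Since $\omega_x$ has logarithmic poles, $A_{\omega_x}\geq0$. The divisor on $F$ of any $\Q$-form is $\Q$-linearly equivalent to $K_F$. So for $\Q$-forms $\Omega,\Omega'$ and for $i=d$ we have
\begin{equation}\label{formsize}
\|\Omega/\Omega'\|\leq1+\|\Omega\|+\|\Omega'\|,\qquad\|\omega_x\|\leq2\sum\|x_j\|.
\end{equation}

\begin{lemma}\label{logform}
Let $u\in\Cv$. Then $A_{\omega_x}(u)=0$ if and only if $x_1,\dots,x_i$ are $u$-independent. If $e(u)=1$ and $A_{\omega_x}(u)=1$, then some $i-1$ of them are $u$-independent.
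\end{lemma}

\begin{proof}
We may replace $\Cf$ by $K(x)$. The forms $d\log t$ and $d\log x_j$ lie in the free $\Co_u$-module of $1$-forms with a logarithmic pole along $P_u$. Their determinant vanishes to order $e(u)A_{\omega_x}(u)$. Modulo the maximal ideal, they span a space whose dimension is one more than the transcendence degree of $\bar x_1,\dots,\bar x_i$. Both claims follow.
\end{proof}

\subsection{Reduction of linear systems}
Let $u\in\Cv$, and let $W\subset\Cf$ be a finite-dimensional $K$-subspace containing $1$. Being divisorial, $u$ extends to a norm on $W\otimes_K\C((t))$. Hence $W^\circ=W\cap\Co_u$ is a lattice over $\Co_{C,0}$. Let $\overline W\subset\kappa(u)$ be its image. If $u$ is integer-valued on $W\setminus\{0\}$, then $\overline W=W^\circ/tW^\circ$, so $\dim_\C\overline W=\dim_KW$.

On a high enough model $X$, the lattice $W^\circ$ generates an invertible sheaf, which is nef over $C$. Its restrictions to the generic fiber and to $P_u$ are the movable parts $[W]$ and $[\overline W]$. Since $X_0\geq e(u)P_u$, any $d$ such subspaces satisfy
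\begin{equation}\label{special}
e(u)\,[\overline W^{(1)}]\cdots[\overline W^{(d)}]\leq[W^{(1)}]\cdots[W^{(d)}].
\end{equation}
We apply this to $W_M$ after dividing it by one of its nonzero elements.

\begin{lemma}\label{count}
Let $M\geq2d+2$, and suppose $u\in\Cv$ is integer-valued on $R_M$. Let $P_u\dashrightarrow V$ be the dominant map defined by $\overline W_M$, so that $\C(V)$ is generated by the residues of $R_M$. Let $k=\dim V$, and let $\Phi$ be a general fiber, possibly reducible. Then for all $\Q$-functions $h_{k+1},\dots,h_d$,
$$e(u)\;\Phi\cdot[\bar h_{k+1}]\cdots[\bar h_d]\lesssim M^{k-d}\,\|h_{k+1}\|\cdots\|h_d\|.$$
In particular, $e(u)\lesssim1$ if $k=d$.
\end{lemma}

\begin{proof}
We may assume that each $h_i$ is a unit of $\Co_u$ with nonconstant residue. Apply \eqref{special} and \eqref{bezout} to $k$ copies of $W_M$ and the pencils $\langle1,h_i\rangle$. This gives
$$e(u)\deg V\;\Phi\cdot[\bar h_{k+1}]\cdots[\bar h_d]\leq(M+1)^k\|h_{k+1}\|\cdots\|h_d\|\,L^d.$$
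The variety $V$ is irreducible and spans a projective space of dimension $\dim W_M-1$. Therefore $\deg V\geq\dim W_M-d\gtrsim M^dL^d$, by Lemma \ref{adjoint}.
\end{proof}

The cancellation of $L^d$ in this proof is the reason why our final bounds are linear in $L^d$.

\subsection{Base change}
Let $u\in\Cv$ and $e=e(u)$. Replacing $K$ by $K(t^{1/e})$ preserves sizes and admissibility. Every extension $\tilde u$ of $u$ to $\Cf(t^{1/e})$ is unramified. So $e\tilde u$ is a valuation of multiplicity one over the new base, and $A_\Omega(e\tilde u)=A_\Omega(\ord_{P_u})$. We call $u$ \emph{non-split} if $\tilde u$ is unique.

\begin{lemma}\label{descent}
Suppose $u$ is non-split and $x_1,\dots,x_d\in\Cf(t^{1/e})$ are $e\tilde u$-independent. Then there are $u$-independent $f_1,\dots,f_d\in\Cf$ with $\|f_i\|\leq\|x_i\|+d+4$.
\end{lemma}

\begin{proof}
Let $M=\lceil\|x_i\|\rceil+d+2$. By Lemma \ref{adjoint}, $x_i$ is a ratio of two elements of the form $s=\sum_{j=0}^{e-1}s_jt^{j/e}$ with $s_j\in W_M\subset\Cf$. The summands are the eigencomponents of $s$ for the Galois group, which fixes $\tilde u$. So $\tilde u(s)$ is the minimum of their values, and $\bar s$ is a sum of some of the $\bar s_j$. Thus $\bar x_i$ lies in the field generated by the residues of $R_M$. We can therefore exchange $x_i$ for an element of $R_M$ and keep the independence. Do this for $i=1,\dots,d$ in turn.
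\end{proof}

\section{Stable families and log canonical places}\label{places}

We use the following known result. The first assertion follows from the properness of the moduli of stable pairs \cite{Kol23}, \cite{KP17}; see also \cite[\S3.2]{PX17}. The second follows from Fujino's semipositivity theorem \cite{Fuj18}; see \cite[\S2.5]{PX17}.

\begin{thm}\label{stable}
Consider a geometrically integral projective klt pair over a complex function field, with rational coefficients and ample log canonical divisor. After a finite extension of that field, it is the generic fiber of a stable family $g:(Y,B_Y)\to T$ over a smooth projective variety. For such a family, $K_{Y/T}+B_Y$ is nef.
\end{thm}

Here $Y$ is normal and projective, and $(Y,B_Y+g^*Q)$ is lc for every reduced snc divisor $Q\subset T$. Stability and the divisor $K_{Y/T}+B_Y$ are compatible with base change \cite[Chapter 4]{Kol23}.

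\emph{In this section and the next, $\Omega$ is an admissible $\Q$-form with $\|\Omega\|\leq1$.}

\begin{lemma}\label{positivity}
Let $x=(x_1,\dots,x_i)$ be algebraically independent over $K$, and let $\mathcal U\subset\Cv$ be countable. Then there is a $\Q$-function $h$ with $\|h\|\leq3+2\sum\|x_j\|$ such that
$$A_{\omega_x}(u)-A_\Omega(u)\leq u(h)\leq A_{\omega_x}(u)\qquad\text{for all }u\in\mathcal U.$$
\end{lemma}

\begin{proof}
Write $\omega=\omega_x$. If $i=d$, take $h=\omega/\Omega$. Assume $i<d$.

\emph{Step 1.} Choose a smooth projective complex variety $X$ with function field $\Cf$, such that $X\to\bar C\times(\PP^1)^i$ and $X_K\to F$ are morphisms and $\dv\Omega$ has snc support. Let $X\to T_0$ be the Stein factorisation of the first morphism. Let $B$ be the sum of the part of $(\Omega)_\infty$ which dominates $\bar C$ and a small general ample $\Q$-divisor. Then $\dv_F\Omega+B_F$ is effective, and we may assume that its size is less than $3$.

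The generic fiber of $(X,B)\to T_0$ is klt and of log general type. Its canonical model exists by \cite{BCHM10}. Applying Theorem \ref{stable} to it, we get $g:(Y,B_Y)\to T$ with $\C(Y)$ finite over $\Cf$. The divisor
$$D=\dv_Y\Omega+B_Y-g^*\dv_T\omega\sim_\Q K_{Y/T}+B_Y$$
is nef. For a divisorial valuation $u$ of $\C(Y)$, with restriction $u'$ to $\C(T)$, put $\rho(u)=A_{Y,B_Y}(u)-A_{T,0}(u')$; the last term is $0$ if $u'$ is trivial. By the definitions,
\begin{equation}\label{uD}
u(D)=A_\Omega(u)-A_\omega(u)-\rho(u).
\end{equation}

\emph{Step 2.} We claim that $\rho(u)\geq0$ for all $u$, and that $\rho(u)\leq A_\Omega(u)$ if $u$ lies over $0\in C$.

This is clear if $u'$ is trivial. Otherwise we blow up $T$ and pull back the family, which changes neither $u(D)$ nor $\rho(u)$. So we may assume that $u'$ is a multiple of $\ord_Q$ for a smooth prime divisor $Q\subset T$. Then
$$\rho(u)=A_{Y,B_Y+g^*Q}(u)\geq0,\qquad A_\Omega(u)-\rho(u)=u(\dv_Y\Omega+B_Y+g^*Q).$$
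If $Q$ lies over $0$, the last divisor is effective over the generic point of $Q$. For components dominating $T$ this follows from the choice of $B$. For components of $g^*Q$ it follows from $A_\Omega\geq0$ on $\Cv$. The claim is proved.

\emph{Step 3.} Let $A$ be a very general very ample divisor on $Y$, let $\delta>0$ be rational, and let $D_1\sim_\Q D+\delta A$ be a very general effective $\Q$-divisor. As $D+\delta A$ is ample, neither $A$ nor $D_1$ contains the center of any extension of a member of $\mathcal U$. Write $D_1-D-\delta A=\dv h'$ with $h'\in\C(Y)^*\otimes\Q$. For each such extension $u$ we have $u(h')=-u(D)$. So $h'$ satisfies the required inequalities, by \eqref{uD} and Step 2.

Let $h$ be the norm of $h'$ to $\Cf$, raised to the power $1/[\C(Y):\Cf]$. The value of $h$ at a divisorial valuation is a weighted average of the values of $h'$ at its extensions. Hence $h$ satisfies the inequalities as well.

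\emph{Step 4.} It remains to bound the poles of $h$. Consider the effective divisor
$$G=\dv_F\Omega+B_F+\sum_j\big((x_j)_0+(x_j)_\infty\big)$$
on $F$. Let $E\subset F$ be a prime divisor and let $u$ extend $\ord_E$. We check from \eqref{uD} that $u(D)\leq\coeff_EG$, recalling that $A_\Omega(u)=1+\ord_E\Omega$.
\begin{itemize}
\item If $u'$ is trivial, then $\rho(u)\geq1-\coeff_EB$, because passing to the canonical model does not decrease log discrepancies.
\item If $u'$ is nontrivial and all $x_j$ are units along $E$, then $\omega$ is regular at the restriction of $u$ to $K(x)$. This restriction is integer-valued, so $A_\omega(u)\geq1$.
\item If some $x_j$ is not a unit along $E$, then $\coeff_EG\geq1+\ord_E\Omega$.
\end{itemize}
Since $u(h')\geq-u(D)-\delta u(A)$, we obtain $(h)_\infty\leq G+\delta A_F$ for an effective $\Q$-divisor $A_F$ which is independent of $\delta$. Now take $\delta$ small.
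\end{proof}

Next we use these inequalities to prescribe poles of residues.

\begin{lemma}\label{poles}
Let $w\in\Cv$ satisfy $e(w)=1$ and $A_\Omega(w)=0$. Let $x=(x_1,\dots,x_i)$ be algebraically independent over $K$, and let $\kappa_j$ be the residue field of $w$ on $K_j=K(x_1,\dots,x_j)$. Then there is $z\in\kappa_i$, transcendental over $\kappa_{i-1}$, with the following property.

Let $\mathcal E$ be a finite set of prime divisors $E$ over $P_w$ such that $\ord_E$ is trivial on $\kappa_{i-1}$ and $\ord_Ez<0$. Then there is a $\Q$-function $h$ with $\|h\|\leq3+2\sum\|x_j\|$ and $\ord_E\bar h\leq\ord_Ez$ for all $E\in\mathcal E$.
\end{lemma}

\begin{proof}
Let $\ell$ be the algebraic closure of $\kappa_{i-1}$ in $\kappa_i$. If $\bar x_i\notin\ell$, take $z=\bar x_i$ and $h=x_i$. Assume $\bar x_i\in\ell$.

\emph{Step 1.} We choose $z$. The field $\kappa_j$ has transcendence degree $j$ over $\C$. Pick units $y_1,\dots,y_{i-1}\in K_{i-1}$ and $y'\in K_i$ which are $w$-independent. The completion of $K_i$ is $\kappa_i((t))$, for a coefficient field containing these elements. Let $\partial=\partial/\partial y'$ act on $\kappa_i$, where its kernel is $\ell$, and coefficientwise on $\kappa_i((t))$. The fields $K_{i-1}$ and $K_i$ are algebraic over $\C(t,y_1,\dots,y_{i-1})$ and $\C(t,y_1,\dots,y_{i-1},y')$. So $\partial$ restricts to a nonzero derivation of $K_i$ over $K_{i-1}$, and $\partial x_i\neq0$.

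Let $z$ be the first coefficient of the series $x_i$ which is not in $\ell$. Let $y_i\in K_i$ be a unit with residue $z$, and put $y=(y_1,\dots,y_i)$. Then
$$\omega_x=f\omega_y,\qquad f=f_0\,\frac{y_i\,\partial x_i}{x_i\,\partial y_i}\quad\text{with }f_0\in K_{i-1}^*.$$
Both $\partial x_i$ and $\partial y_i$ have leading coefficient $\partial z$. Hence $\bar f\in\ell^*z$, and $\ord_E\bar f=\ord_Ez$ for $E\in\mathcal E$. Also $A_{\omega_x}(w)=w(f)$, by Lemma \ref{logform}.

\emph{Step 2.} We move $w$ in the direction of $E\in\mathcal E$. Take a smooth model with snc special fiber on which $E$ is a divisor in $P_w$. At the generic point of $E$ choose regular parameters $p,q$ with $P_w=(p=0)$ and $t=pq^m$, where $m\geq0$. For small rational $s>0$, let $u_s\in\Cv$ be the monomial valuation with $u_s(p)=1-ms$ and $u_s(q)=s$.

Let $g\in\Cf^*$, and let $\lambda q^n$, with $\lambda\in\C(E)^*$, be the leading term of $\bar g$ along $E$. For all small $s$, the $u_s$-initial form of $g$ is $\lambda q^nt^{w(g)}$. In particular
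\begin{equation}\label{slope}
u_s(g)=w(g)+s\ord_E\bar g\qquad(0<s\ll1).
\end{equation}
For small $s$, the initial forms of $y_1,\dots,y_{i-1}$ are algebraically independent elements of $\C(E)$. Those of $y_i$ and $t$ are $\lambda q^n$, with $n\neq0$, and $pq^m$. So $y_1,\dots,y_i$ are $u_s$-independent, and
\begin{equation}\label{slope2}
A_{\omega_x}(u_s)=u_s(f)=A_{\omega_x}(w)+s\ord_Ez\qquad(0<s\ll1).
\end{equation}

Apply Lemma \ref{positivity} to the countable set consisting of $w$ and all the $u_s$, for all $E\in\mathcal E$. We get $h$ with $w(h)=A_{\omega_x}(w)$ and $u_s(h)\leq A_{\omega_x}(u_s)$. Comparing \eqref{slope} and \eqref{slope2} gives $\ord_E\bar h\leq\ord_Ez$.
\end{proof}

\begin{prop}\label{lcplace}
Let $w\in\Cv$ be non-split with $A_\Omega(w)=0$. Then there are $w$-independent $x_1,\dots,x_d\in\Cf$ with $\|x_i\|\lesssim1$.
\end{prop}

\begin{proof}
By Lemma \ref{descent} we may assume $e(w)=1$. Suppose we have $w$-independent $x_1,\dots,x_k$ of size at most $m$, where $0\leq k<d$ and $m\geq1$. By induction on $k$, it suffices to find one more such function, of size bounded in terms of $d$ and $m$.

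Complete $x_1,\dots,x_k$ to a transcendence basis $x_1,\dots,x_d$ of $\Cf/K$ using ratios of sections of $L$. Let $\kappa_i$ and $z_i\in\kappa_i$ be given by Lemma \ref{poles} for $(x_1,\dots,x_i)$. Let $M\geq m+2d+2$, and suppose that all residues of $R_M$ are algebraic over $\kappa_k$. Then the variety $V$ of Lemma \ref{count} has dimension $k$, and $\C(V)$ is finite over $\kappa_k$. We will bound $M$.

We choose $h_d,h_{d-1},\dots,h_{k+1}$, in this order, of size at most $3+2dm$. Given $h_{i+1},\dots,h_d$, take a resolution $P_i$ of $P_w$ on which the map to $V$, all the $z_j$, and suitable powers of $\bar h_{i+1},\dots,\bar h_d$ are morphisms. Let $\mathcal E$ be the set of poles of $z_i$ on $P_i$ whose valuations are trivial on $\kappa_{i-1}$, and let $h_i$ be given by Lemma \ref{poles}.

The fields $\C(V)(z_{k+1},\dots,z_{i-1})$ and $\kappa_{i-1}$ have the same algebraic closure in $\kappa(w)$. So a pole $E\notin\mathcal E$ of $z_i$ does not dominate $V\times(\PP^1)^{i-1-k}$, and $\Phi\cdot[z_{k+1}]\cdots[z_{i-1}]\cdot E\equiv0$. The trace of $[\bar h_i]$ on $P_i$ is $(\bar h_i)_\infty$, which is at least the part of $(z_i)_\infty$ supported on $\mathcal E$. Therefore
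$$\Phi\cdot[z_{k+1}]\cdots[z_{i-1}]\cdot[\bar h_i]\cdot[\bar h_{i+1}]\cdots[\bar h_d]\ \geq\ \Phi\cdot[z_{k+1}]\cdots[z_{i-1}]\cdot[z_i]\cdot[\bar h_{i+1}]\cdots[\bar h_d].$$
The functions $z_{k+1},\dots,z_d$ are algebraically independent over $\C(V)$. Combining the inequalities above with Lemma \ref{count}, we get
$$1\leq\Phi\cdot[z_{k+1}]\cdots[z_d]\leq\Phi\cdot[\bar h_{k+1}]\cdots[\bar h_d]\lesssim\Big(\frac{3+2dm}{M}\Big)^{d-k}.$$
Thus $M\lesssim m$. So for some $M\lesssim m$, an element of $R_M$ has residue transcendental over $\kappa_k$. Its size is at most $M+1$.
\end{proof}

\section{Divisors of log discrepancy less than one}\label{less}

In this section $v\in\Cv$ satisfies $e(v)=1$ and $A_\Omega(v)\leq a<1$.

\begin{prop}\label{approx}
There is a transcendence basis $x=(x_1,\dots,x_d)$ of $\Cf/K$ with $\|x_i\|\lesssim1$ and $A_{\omega_x}(v)\leq1$.
\end{prop}

\begin{proof}
Let $\Lambda\geq2$ be an integer depending only on $d$, to be fixed in Step 4. Choose $n_0$ such that $\Omega^{n_0}$ is a rational pluricanonical form, and let $M$ be large in terms of $d,\Lambda,n_0$.

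\emph{Step 1. A minimal model.} Let $W_M^\circ$ be the lattice defined by $v$. Take a smooth model $X$ containing $P_v$, with a morphism $X_K\to F$, on which $W_M^\circ$ generates an invertible sheaf and $X_0\cup\operatorname{Supp}\dv\Omega$ is snc. Let $H$ be the zero divisor of a general section $s_0\in W_M^\circ$ of this sheaf. It is big over $C$, and $\|H\|\leq M+1$. Let $B$ be the horizontal part of $(\Omega)_\infty$, and put
$$\Theta_\lambda=X_{0,\red}+B+\tfrac{\lambda}{M}H\qquad(0\leq\lambda\leq\Lambda).$$
The pair $(X,\Theta_\lambda)$ is dlt, and $\dv\Omega+\Theta_0\geq0$. For $\lambda\geq1$, subtracting a small multiple of $X_0$ gives a klt pair with big boundary over $C$, so \cite{BCHM10} applies.

Run a $(K_X+\Theta_\Lambda)$-MMP over $C$ to reach a minimal model. Then run a $(K+\Theta_1)$-MMP with scaling of $H$, which terminates by \cite[Corollary 1.4.2]{BCHM10}. This divides $[1,\Lambda]$ into finitely many closed intervals. For each interval we get a $\Q$-factorial model $Y$, with $(Y,Y_{0,\red})$ dlt, such that for $\lambda$ in the interval $K_Y+\Theta_{\lambda,Y}$ is semi-ample over $C$ and
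\begin{equation}\label{discrep}
A_{Y,\Theta_{\lambda,Y}}\geq A_{X,\Theta_\Lambda}.
\end{equation}
No component of $H$ is contracted, because $K_X+\Theta_\lambda\sim_\R\dv\Omega+\Theta_0+\frac\lambda MH$ and $H$ moves freely.

Put $\sigma(\lambda)=A_{Y,\Theta_{\lambda,Y}}(v)\geq0$. Each step of the MMP with scaling is crepant at the corresponding value of $\lambda$, so $\sigma$ is continuous. On each interval it is affine with slope $-\mu$, where $\mu=v(H_Y)/M$. Since $\dv_Y\Omega+\Theta_{1,Y}\geq0$, we have $\sigma(1)\leq A_\Omega(v)<1$. Hence $\int_1^\Lambda\mu\,d\lambda\leq1$. We can therefore fix a rational $\lambda$, and its model $Y$, with
\begin{equation}\label{smallmu}
\lambda\mu\leq2/\log\Lambda.
\end{equation}

\emph{Step 2. A valuation close to $v$.} As $(Y,Y_{0,\red})$ is dlt, at most $d+1$ components of $Y_0$ contain the center of $v$. Since $v(Y_0)=1$, one of them, say $S$ of multiplicity $e$, satisfies $e\,v(S)\geq1/(d+1)$. Let $w=\ord_S/e\in\Cv$.

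Let $s\in W_M^\circ$ have $v(s)=0$. The divisor $\dv_Y(s/s_0)+H_Y$ is effective, and contains $S$ with coefficient $e\,w(s/s_0)$. Its value at $v$ is $M\mu$. So $0\leq w(s/s_0)\leq(d+1)M\mu$. Up to a power of $t$, every element of $R_M$ is a ratio of two such $s$. Hence
\begin{equation}\label{close}
|w(f)-v(f)|\leq(d+1)M\mu\qquad\text{for all }f\in R_M.
\end{equation}

\emph{Step 3. Functions adapted to $w$.} We first check that $w$ is non-split. Let $Y'$ be the normalisation of $Y$ in $\Cf(t^{1/e})$. For small $\delta>0$ the pair $(Y,S+(1-\delta)(Y_{0,\red}-S))$ is plt, and its crepant pullback to $Y'$ is a plt pair with effective boundary. So the components of the preimage of $S$ are disjoint \cite[5.20, 5.51]{KM98}. The Galois group permutes them transitively. The valuation $v$ is totally ramified in $\Cf(t^{1/e})$, so the center of its extension is Galois invariant, and it lies in one of these components. Thus there is only one component.

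Choose an effective $G\sim_\Q K_Y+\Theta_{\lambda,Y}$ not containing $S$, and a $\Q$-form $\Omega'$ with $\dv_Y\Omega'=G-\Theta_{\lambda,Y}$. Then $A_{\Omega'}(w)=0$. By \eqref{discrep}, $\Omega'$ is admissible. By \eqref{discrep} again, and because $H$ is not contracted, its polar divisor on $F$ is at most $B_F+\frac\lambda MH_F$. So $\|\Omega'\|\leq3\lambda$. Apply Proposition \ref{lcplace} to $\Omega'$, with $\lceil3\lambda\rceil L$ in place of $L$. We obtain $w$-independent $x_1,\dots,x_d$ with $\|x_i\|\lesssim\lambda$.

\emph{Step 4. Comparison.} Let $h=\omega_x/\Omega$. By \eqref{formsize}, $\|h\|\leq c_1\lambda$, where $c_1$ depends only on $d$, and not on $\Lambda$ or $M$. Let $n$ be the largest multiple of $n_0$ with $nc_1\lambda\leq M-d-2$. Then $h^n\in R_M$, and $n\geq M/(2c_1\lambda)$ because $M$ is large. By \eqref{close} and \eqref{smallmu},
$$|w(h)-v(h)|\leq2(d+1)c_1\lambda\mu\leq4(d+1)c_1/\log\Lambda.$$
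Fix $\Lambda$ so that the right side is at most $1$. We have $w(h)=-A_\Omega(w)\leq0$, so
$$A_{\omega_x}(v)=A_\Omega(v)+v(h)\leq a+1<2.$$
The left side is an integer, and $\|x_i\|\lesssim\Lambda\lesssim1$.
\end{proof}

\begin{prop}\label{coordinates}
There are $v$-independent $f_1,\dots,f_d\in\Cf$ with $\|f_i\|\lesssim1$ for $i<d$ and $\|f_d\|\lesssim1/(1-a)$.
\end{prop}

\begin{proof}
Take $x$ from Proposition \ref{approx}. Multiplying by powers of $t$, assume $v(x_i)=0$. By Lemma \ref{logform} we may suppose that $A_{\omega_x}(v)=1$, that $x'=(x_1,\dots,x_{d-1})$ is $v$-independent, and that $\bar x_d$ is algebraic over $\kappa'=\C(\bar x')$. We need a function of size $\lesssim1/(1-a)$ whose residue is transcendental over $\kappa'$. Put $h=\Omega/\omega_x$, so $\|h\|\lesssim1$.

Let $c_2$ be an integer bounding $e(u)$ in the last assertion of Lemma \ref{count}. Let $c_3$ be a sufficiently large integer depending only on $d$, and set
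$$M_l=c_3^{\,l+1}\lceil1/(1-a)\rceil\qquad(0\leq l\leq c_2^2).$$

\emph{Step 1. A surface.} Let $\Co'$ be the valuation ring of $v$ on $K(x')$. It contains the field $\C(x')$, which maps isomorphically to its residue field $\kappa'$. Let $Q$ be the monic minimal polynomial of $\bar x_d$ over this field, and put $q=Q(x_d)$. Then
$$\omega_x=\frac{q}{x_dQ'(x_d)}\,\omega_{(x',q)}.$$
Suppose $u\in\Cv$ agrees with $v$ on $K(x')$. If $u(q)>0$, then $x_dQ'(x_d)$ is a unit at $u$, since $Q$ is separable and $Q(0)\neq0$. The same is true if $u(q)=0$ and $\bar q$ is transcendental over $\kappa'$, since then $x_d$ is a unit with transcendental residue. In both cases
\begin{equation}\label{Aq}
A_{\omega_x}(u)=u(q)+A_{\omega_{(x',q)}}(u).
\end{equation}
Taking $u=v$, we see that $v(q)=1$ and that the residue of $q$ at $v$ is transcendental over $\kappa'$.

Let $\Sigma$ be a regular two-dimensional scheme, projective over $\Co'$, with function field $\Cf$, on which $v$ is given by a component $E_0$ of the special fiber. After blowing up we may assume that
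\begin{itemize}
\item the special fiber, $\dv q$ and $\dv h$ together have snc support,
\item $q$ is a morphism to $\PP^1$, and
\item each lattice $W^\circ_{M_l}$, defined by $v$, generates an invertible sheaf, and so gives a morphism $\psi_l$ from $\Sigma$ to a projective space over $\Co'$.
\end{itemize}

\emph{Step 2. A chain of curves.} We construct components $E_0,\dots,E_r$ of the special fiber, with multiplicities $e_j$ and valuations $u_j\in\Cv$. Consecutive components will meet, $\bar q$ will be nonconstant on each of them, and the numbers $s_j=u_j(q)$ will satisfy $1=s_0>s_1>\dots>s_r=0$.

Given $E_j$ with $s_j>0$, let $p_j$ be a pole of $\bar q$ on $E_j$. The divisor $\dv q-s_j\dv t$ has a component $E_{j+1}$ through $p_j$ with negative coefficient. The morphism $q$ vanishes along $E_j$, so $q$ is regular at $p_j$. Hence $E_{j+1}$ is vertical and $0\leq s_{j+1}<s_j$. The residue of $q$ on $E_{j+1}$ vanishes at $p_j$, so it is nonconstant. There are finitely many components, so the process ends with $s_r=0$.

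By \eqref{Aq} we have $A_{\omega_x}(u_j)=s_j$, and so $u_j(h)=A_\Omega(u_j)-s_j$. Thus $u_r(h)-u_0(h)\geq1-a$, and there is an index $i<r$ with
$$u_{i+1}(h)-u_i(h)\geq(1-a)(s_i-s_{i+1}).$$
On $E_i$ this gives
\begin{equation}\label{edge}
e_i\ord_{p_i}\bar h=e_ie_{i+1}\big(u_{i+1}(h)-u_i(h)\big)\geq1-a,
\end{equation}
because $e_ie_{i+1}(s_i-s_{i+1})$ is a positive integer.

\emph{Step 3. The first curve that is not contracted.} Suppose $\psi_l$ contracts $E_0,\dots,E_{j-1}$, where $j\geq1$. They map to a single closed point, which lies in $\psi_l(E_j)$. A section in $W_{M_l}^\circ\setminus tW_{M_l}^\circ$ does not vanish identically on $E_0$. So it is nonzero at that point, and does not vanish identically on $E_j$. It follows that
\begin{equation}\label{agree}
u_j=v\quad\text{on }R_{M_l}.
\end{equation}
This is also true for $j=0$. In particular Lemma \ref{count} applies to $u_j$ and $M_l$. Since $x_1,\dots,x_{d-1}\in R_{M_l}$, the variety $V$ has dimension $d-1$ if $\psi_l$ contracts $E_j$, and dimension $d$ otherwise.

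If $\psi_l$ contracted all of $E_0,\dots,E_i$, then $p_i$ would define a divisor on $P_{u_i}$ dominating $V$. By \eqref{edge} and Lemma \ref{count},
$$1-a\leq e_i\,\Phi\cdot[\bar h]\lesssim1/M_l,$$
which is false for large $c_3$. So there is a first index $j(l)\leq i<r$ such that $\psi_l$ does not contract $E_{j(l)}$. By Lemma \ref{count}, $e_{j(l)}\leq c_2$. Hence $s_{j(l)}\in(0,1]$ has denominator at most $c_2$, and takes at most $c_2^2$ values.

\emph{Step 4.} We claim that $j(l+1)<j(l)$ whenever $j=j(l)>0$ and $l<c_2^2$. Choose $f\in R_{M_l}$ with nonconstant residue on $E_j$, and let $J=\omega_{(x',f)}/\omega_x\in\Cf^*$. Lemma \ref{logform} gives $u_j(J)=-s_j$, which is not an integer since $0<j<r$. On the other hand $\|J\|\lesssim M_l$ by \eqref{formsize}, so $J\in R_{M_{l+1}}$ for large $c_3$. As $v(J)\in\Z$, \eqref{agree} shows that $\psi_{l+1}$ cannot contract all of $E_0,\dots,E_{j-1}$. This proves the claim.

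If every $j(l)$ were positive, the numbers $s_{j(l)}$ would take $c_2^2+1$ distinct values. So $j(l)=0$ for some $l$. Then some element of $R_{M_l}$ has residue at $v$ transcendental over $\kappa'$, and its size is at most $M_l+1\lesssim1/(1-a)$.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

We need a special case of Takayama's extension theorem.

\begin{thm}[\cite{Tak06}]\label{takayama}
Let $X$ be a smooth projective variety, $P\subset X$ a smooth prime divisor, and $N$ a nef and big Cartier divisor whose augmented base locus does not contain $P$. Then $H^0(X,m(K_X+P+N))\to H^0(P,m(K_P+N|_P))$ is surjective for all $m\geq1$.
\end{thm}

The following estimate is affine in each $\|g_j\|$, however large the exponents of the monomials are.

\begin{lemma}\label{monomial}
Let $b\geq1$, and let $f_1,\dots,f_d\in\Cf^*$ have size $\lesssim b$. Let $g_1,\dots,g_d$ be Laurent monomials in the $f_i$ with coefficients in $K^*$, and put $H=\sum[g_j]$ on a resolution $F'$ of $F$ where the $g_j$ are morphisms. Then
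$$\vol(K_{F'}+3H)\lesssim L^d\sum_{I\subset\{1,\dots,d\}}b^{\,d-|I|}\prod_{j\in I}\|g_j\|.$$
\end{lemma}

\begin{proof}
We work over the algebraic closure of $K$. Let $F_1\to F$ be a resolution on which the union $D_1$ of the supports of the $\dv f_i$ is snc. Let $A_1$ be a general effective ample $\Q$-divisor, equivalent to $(d+1)L$ plus a small ample divisor. Then $K_{F_1}+D_1+A_1$ is big by Lemma \ref{adjoint}(1), and its size is $\lesssim b$. By \cite{BCHM10} it has a $\Q$-factorial dlt minimal model $(F_2,D_2+A_2)$. The divisor $N=K_{F_2}+D_2+A_2$ is nef, and $\|N\|\lesssim b$.

Let $\nu:F_3\to F_2$ be the normalised graph of $(g_1,\dots,g_d)$. We claim that every $\nu$-exceptional divisor is a log canonical place of $(F_2,D_2+A_2)$. Let $\xi$ be the generic point of its center, and suppose $\xi$ lies on exactly $r$ components of $D_2$. Near $\xi$, a power of each $g_j$ is a unit times a monomial in the equations of Cartier multiples of these components. So $r\geq1$, and $\nu^{-1}(\xi)$ is finite over a fiber of a toric modification of $\mathbb A^r$. Hence $\operatorname{codim}\xi-1\leq r-1$. Since the pair is dlt, $\xi$ is the generic point of a stratum of $D_2$. There the pair is snc and $\nu$ is toroidal, which proves the claim.

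It follows that $K_{F_3}\leq\nu^*N$, so $\vol(K_{F'}+3H)\leq(\nu^*N+3H)^d$. Expand the right side, and use $[g_j]^2=0$ and \eqref{bezout}.
\end{proof}

\begin{thm}\label{form}
Let $\Omega$ be an admissible $\Q$-form with $\|\Omega\|\leq1$. Let $P$ be a component of the fiber over $0$ of some model, with $A_\Omega(\ord_P)\leq a<1$. Then the conclusion of Theorem \ref{main} holds for $P$.
\end{thm}

\begin{proof}
Let $e$ be the multiplicity of $P$, let $v=\ord_P/e$, and put $b=1/(1-a)$.

\emph{Step 1.} The decomposition field of an extension of $v$ to $\Cf(t^{1/e})$ is $\Cf(t^{1/n})$ for some $n$ dividing $e$. Passing to it changes neither the residue field nor the value group. So, after replacing $K$ by $K(t^{1/n})$, we may assume that $v$ is non-split. Apply Proposition \ref{coordinates} over $K(t^{1/e})$, and then Lemma \ref{descent}. We get $v$-independent $f_1,\dots,f_d\in\Cf$ with $\|f_i\|\lesssim1$ for $i<d$ and $\|f_d\|\lesssim b$.

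\emph{Step 2.} The lattice $\{\alpha\in\Z^d\mid v(f^\alpha)\in\Z\}$ has index at most $e$ in $\Z^d$. Give $\R^d$ the norm $\max\{|\alpha_1|,\dots,|\alpha_{d-1}|,b|\alpha_d|\}$. By Minkowski's second theorem, the lattice contains linearly independent vectors $\alpha^{(1)},\dots,\alpha^{(d)}$ whose norms $n_j\geq1$ satisfy
$$n_1\cdots n_d\leq eb.$$
Multiply $f^{\alpha^{(j)}}$ by a power of $t$ to get a unit $g_j$ at $v$. The $g_j$ are $v$-independent, and $\|g_j\|\lesssim n_j$.

Take a smooth projective complex variety $X'$ with function field $\Cf$, on which $v$ is given by a smooth divisor $P'$, and on which the $g_j$ define a morphism $X'\to\bar C\times(\PP^1)^d$. This morphism is generically finite, and so is its restriction $\phi:P'\to(\PP^1)^d$. By \eqref{special} and \eqref{bezout},
$$e\deg\phi\leq[g_1]\cdots[g_d]\lesssim n_1\cdots n_d\,L^d\leq ebL^d.$$
This is the first estimate in \eqref{bounds}.

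\emph{Step 3.} Put $H=\sum[g_j]$ on $X'$. Let $N$ be the sum of $3H$ and a general fiber of $X'\to\bar C$. It is the pullback of an ample divisor by a generically finite morphism which does not contract $P'$. So Theorem \ref{takayama} applies, and a basis of $H^0(P',m(K_{P'}+3H))$ lifts to sections $\sigma_l$ on $X'$.

Let $p$ be a uniformiser of $v$. Every nontrivial $K$-linear combination of the $\sigma_l$ is nonzero, with order along $P'$ divisible by $e$. Hence the $p^i\sigma_l$, for $0\leq i<e$, are linearly independent over $K$. They are sections of $m(K_{X'_K}+3H)+(p)_\infty$ on the generic fiber. Letting $m\to\infty$ and using Lemma \ref{monomial}, we obtain
$$e\vol(K_{P'}+3H)\leq\vol(K_{X'_K}+3H)\lesssim L^d\sum_Ib^{\,d-|I|}\prod_{j\in I}n_j.$$
The term with $I=\emptyset$ is $b^d$, and every other term is at most $b^{d-1}\cdot eb$. This gives the second estimate in \eqref{bounds}.

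\emph{Step 4.} Restrict $K_{P'}+2H$ successively to general fibers of $\bar g_1,\dots,\bar g_d$. By Kawamata-Viehweg vanishing each restriction is surjective on sections. So $|K_{P'}+2H|$ separates the points of a general fiber of $\phi$, and $|K_{P'}+3H|$ is birational. Its image has degree at most $\vol(K_{P'}+3H)$, and a general projection gives the hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $0\in C$ be the image of $P$, and assume $C$ is affine. Let $\nu:X'\to X$ be a log resolution containing $P$, and write $K_{X'}+\Delta'=\nu^*(K_X+\Delta)$. Fix an ample divisor $A$ on $X'$ and a small $\delta>0$. Choose a general effective $N'\sim_\R\nu^*N+\delta A$ with coefficients less than one. Then $\Delta'+N'$ has snc support, and $K_{X'}+\Delta'+N'$ is ample over $C$.

Decrease the coefficients of $\Delta'+N'$ slightly to get a $\Q$-divisor $\Theta$, with all coefficients less than one, such that $K_{X'}+\Theta$ is still ample. Choose an effective $G\sim_\Q K_{X'}+\Theta$ not containing $P$, and a $\Q$-form $\Omega$ with $\dv\Omega=G-\Theta$. Then $\Omega$ is admissible, and we may assume $A_\Omega(\ord_P)\leq(1+a)/2$.

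Every prime divisor of $F$ appears on $X$. So the polar divisor of $\Omega$ on $F$ is at most $\Delta_F+N'_F\sim_\R\Delta_F+N_F+\delta A_F$. Thus $\|\Omega\|\leq2$ for small $\delta$, and $\|K_F\|\leq1$ by assumption. Apply Theorem \ref{form} with $2L$ and $(1+a)/2$ in place of $L$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=-(K_X+\Delta)$. Then $-K_F=\Delta_F+N_F$ is pseudo-effective. Also $K_F+(d+1)L$ has a section by Lemma \ref{adjoint}(1), whose proof uses no assumption on $K_F$. So Theorem \ref{general} applies with $(d+1)L$ in place of $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
Adding $\mathrm{lct}(X,\Delta;\pi^*0)\pi^*0$ to $\Delta$ preserves the hypotheses. Hypersurfaces of bounded degree form a bounded family. So by Theorem \ref{main} it suffices to find $F$ and $L$ with $L^d$ bounded.

In case (1), the geometric generic fiber is of Fano type and carries an $\frac\epsilon2$-lc log Calabi-Yau boundary. Let $F$ be the anticanonical model of the generic fiber, which exists by \cite{BCHM10}. It is a birational contraction defined over $K$, and geometrically it is an $\frac\epsilon2$-lc Fano variety. These form a bounded family by \cite[Theorem 1.1]{Bir21}. Hence $L=-mK_F$ is very ample of bounded degree, for some $m$ depending only on $d,\epsilon$.

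In case (2), let $F$ be the generic fiber and $A$ the polarising divisor on $X$. By \cite{Bir23a}, as stated in \cite[Lemma 4.4]{Jia23}, there are a natural number $r$ and a rational number $s>0$, depending only on $d,c,v$, such that $L=r(K_F+\Delta_F+sA_F)$ is very ample. Its degree is $(rs)^dv$.
\end{proof}

\section{Sharpness of the bounds}\label{sharp}

The construction below adapts \cite[Examples 2.1 and 2.3]{BL21} to any dimension $d\geq2$. Let $n\geq1$ and $k\geq 2$ be integers. On the $d$-dimensional weighted projective space $F_0=\PP(1,\dots,1,n)$ take $L=\Co(n)$, so $L^d=n^{d-1}$. Let $Z\in|kL|$ be general; it is smooth and avoids the singular locus of $F_0$. Put
$$X=F_0\times\mathbb A^1,\qquad\Delta=X_0+\tfrac1k\,Z\times\mathbb A^1.$$
Then $(X,\Delta)$ is lc and $-(K_X+\Delta)$ is ample over $\mathbb A^1$. Let $P$ be the exceptional divisor of the blow-up of $Z\times\{0\}$. It is birational to $Z\times\PP^1$, and has log discrepancy $a=1-1/k$.

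\begin{prop}
Suppose $k$ is large in terms of $d$. Let $P'$ be any smooth projective variety birational to $P$, let $\phi:P'\to(\PP^1)^d$ be any generically finite morphism, and let $H=\phi^*\Co(1,\dots,1)$. Then
$$\vol(K_{P'}+3H)\gtrsim\frac{L^d}{(1-a)^d}\qquad\text{for every }n.$$
If $n=1$, then also $\deg\phi\gtrsim1/(1-a)$.
\end{prop}

\begin{proof}
Some coordinate $g$ of $\phi$ is transcendental over $\C(Z)$. The map $\eta\mapsto\eta\wedge dg$ embeds $H^0(Z,K_Z)$ in $H^0(P',K_{P'}+3H)$. The latter system is birational, by Step 4 of the proof of Theorem \ref{form}. So its image is a nondegenerate $d$-fold, and
$$\vol(K_{P'}+3H)\geq h^0(Z,K_Z)-d=\sum_{j=1}^{k-1}\binom{jn-1}{d-1}-d\gtrsim k^dn^{d-1}.$$

Now let $n=1$, and view $\phi$ as a rational map to $\PP^d$. The preimages of general lines project to a covering family of curves on $Z$ of gonality at most $\deg\phi$. A smooth hypersurface of degree $k\geq d+1$ in $\PP^d$ has covering gonality at least $k-d+1$ \cite[Theorem A]{BDELU17}. Hence $\deg\phi\geq k-d+1$.
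\end{proof}

\begin{rem}
Take $n=1$ and replace $\Delta$ by $X_0$. The same divisors $P$ now have log discrepancy exactly $1$. Their birational invariant $h^{d-1,0}=\binom{k-1}{d}$ is unbounded, so they are not birationally bounded. Thus the condition $a<1$ cannot be relaxed, even for the trivial family of projective spaces.
\end{rem}

\end{document}
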